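\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{defi}[teo]{Definition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Rd}{\dot{\mathbb R}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\un}{\mathbf 1}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\rest}{\upharpoonright}

\title{\bf The Resolvent Algebra:\\ Prime Ideals and Isomorphism Classes}
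\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\cR(X,\sigma)$ be the resolvent algebra of the canonical commutation relations over a real vector space $X$ with an alternating form $\sigma$. Buchholz showed that these algebras distinguish the finite dimensional symplectic spaces. We prove that they distinguish all spaces: two resolvent algebras are isomorphic, or merely Morita equivalent, if and only if the underlying spaces are isomorphic. The dimension is arbitrary, no complex structure is needed, and $\sigma$ may be degenerate. For nondegenerate $\sigma$ and $\dim(X)\geq4$, every isomorphism is the product of an affine symplectic map and an automorphism fixing all ideals. The proof rests on a complete list of the prime ideals and on a rigidity theorem for the resolvents of position and momentum modulo compact operators.\\[3mm]
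{\bf Keywords:} resolvent algebra, symplectic space, prime ideal, isomorphism class, Morita equivalence, automorphism group
\end{abstract}

\section{Introduction}

The resolvent algebra was introduced by Buchholz and Grundling \cite{BuGr} as a C*--algebraic form of the canonical commutation relations which admits interacting dynamics. Its ideals were analyzed by Buchholz \cite{Bu}. Georgescu and Iftimovici \cite{GeIf} identified it with Kastler's field algebra and exhibited a grading by finite dimensional subspaces, and van Nuland \cite{Nu} obtained it by quantization of a commutative counterpart. In this article we determine how much of the underlying symplectic space the abstract algebra remembers.

Let us recall the setting. A canonical system over a symplectic space $(X,\sigma)$ consists of selfadjoint operators $\phi(f)$, depending linearly on $f\in X$, with $[\phi(f),\phi(g)]=i\sigma(f,g)\un$. The algebra $\cR(X,\sigma)$ is generated by the resolvents $R(\lambda,f)=(i\lambda\un-\phi(f))^{-1}$. The main theorem of \cite{Bu} says that the longest chains of primitive ideals in $\cR(X,\sigma)$ have $\dim(X)/2+1$ members. Since a finite dimensional symplectic space is fixed by its dimension, this classifies the algebras of finite systems.

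For infinite systems this invariant always has the value $\infty$. Yet infinite dimensional symplectic spaces are far from unique, and the choice of $X$ matters. For instance, it can decide whether a given dynamics preserves the algebra, cf.\ the recent work of Kanda \cite{Ka}. We know of no classification in this case; the results just quoted do not tell whether the algebras over the Schwartz space and over $L^2(\R)$ are isomorphic. The related problem of determining the automorphism groups was raised by Buchholz and van Nuland \cite{BuNu}.

We solve the classification problem in full. For arbitrary real vector spaces with alternating forms, degenerate or not, we show in Theorem~\ref{Main} that
\[
\cR(X,\sigma)\ \text{and}\ \cR(X',\sigma')\ \text{are Morita equivalent}
\quad\Longleftrightarrow\quad (X,\sigma)\cong(X',\sigma')\,.
\]
In particular, the same criterion holds for isomorphism. For symplectic spaces of dimension at least four we also describe the isomorphisms themselves. Up to an automorphism fixing every ideal, each of them is given by $\phi(f)\mapsto\phi'(Tf)-\ell(f)\un$ with a unique symplectic bijection $T$ and a unique linear functional $\ell$. This description fails in dimension two.

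The proof has a geometric and an analytic part. We first extend the list of primitive ideals, obtained in \cite{Bu} for finite systems, to a list of the prime ideals of every resolvent algebra. The ideals describing a single constraint $\phi(f)=t$ can then be recognized within the lattice of ideals, and projective geometry recovers $X$ together with $\sigma$ up to a nonzero factor. The ideals cannot see the sign of this factor, and there are spaces for which the sign matters. The analytic part shows that for an isomorphism of the algebras the factor equals one. There a category argument turns compactness of a continuum of operators into a semiclassical norm estimate, to which an eigenvalue count and an index computation can be applied.

The article proceeds as follows. Sect.~\ref{Facts} fixes the notation and collects known facts. The prime ideals are determined in Sect.~\ref{Primes}. Sects.~\ref{Geometry} and~\ref{Scale} contain the geometric and the analytic part. In Sect.~\ref{Classes} they are combined to prove the main results, and examples are given. We close with some remarks on what is left open.

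\section{Resolvent algebra -- conventions and basic facts}
\label{Facts}

In this section we set up the algebra for arbitrary alternating forms and record the tools needed later. A \emph{presymplectic space} $(X,\sigma)$ is a real vector space with an alternating bilinear form; it is \emph{symplectic} if the form is nondegenerate. Isomorphisms of such spaces are linear bijections preserving the forms. No topology is given, and $X^*$ denotes the algebraic dual. For a subspace $Y\subseteq X$ we put $Y^\perp\doteq\{f\in X:\sigma(f,Y)=0\}$ and $\rad Y\doteq Y\cap Y^\perp$. We call $Y$ isotropic if $Y=\rad Y$.

\begin{defi}
The resolvent algebra $\cR(X,\sigma)$, or $\cR(X)$ for short, is the universal unital C*--algebra with generators $R(\lambda,f)$, $\lambda\in\R\backslash\{0\}$, $f\in X$, and relations
\begin{gather}
R(\lambda,f)-R(\mu,f)=i(\mu-\lambda)R(\lambda,f)R(\mu,f)\,,\qquad R(\lambda,f)^*=R(-\lambda,f)\,,\label{Res}\\
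[R(\lambda,f),R(\mu,g)]=i\sigma(f,g)\,R(\lambda,f)R(\mu,g)^2R(\lambda,f)\,,\label{CCR}\\
\nu R(\nu\lambda,\nu f)=R(\lambda,f)\,,\qquad R(\lambda,0)=-\tfrac i\lambda\un\,,\label{Hom}\\
R(\lambda,f)R(\mu,g)=R(\lambda+\mu,f+g)\big(R(\lambda,f)+R(\mu,g)+i\sigma(f,g)R(\lambda,f)^2R(\mu,g)\big)\,,\label{Sum}
\end{gather}
where $\lambda,\mu,\nu\neq0$, and $\lambda+\mu\neq0$ in \eqref{Sum}.
\end{defi}

The algebra exists because \eqref{Res} forces $\|R(\lambda,f)\|\leq|\lambda|^{-1}$. For symplectic spaces it is the algebra of \cite{BuGr,Bu}. Every linear map $T:X\to X'$ preserving the forms, injective or not, induces a homomorphism $\alpha_T(R(\lambda,f))\doteq R'(\lambda,Tf)$. The following result is taken from \cite[Thms.~4.10 and~5.4]{BuGr}.

\begin{pro}\label{Finite}
Let $S$ be a finite dimensional symplectic space. The Schr\"odinger representation of $\cR(S)$ is faithful, and its range contains the algebra $\cK$ of compact operators.
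\end{pro}

We identify $\cR(S)$ with this range. It follows that each nonzero ideal of $\cR(S)$ contains $\cK$ and that all faithful irreducible representations are equivalent. Moreover, $\cK$ contains a product of resolvents: for a symplectic basis $f_1,g_1,\dots,f_n,g_n$, the operator $\prod_jR(1,f_j)R(1,g_j)$ is a tensor product of Hilbert--Schmidt operators.

Let $\Rd\doteq\R\cup\{\infty\}$ be the one--point compactification of $\R$, and let $r_\lambda\in C(\Rd)$ be the function $r_\lambda(x)\doteq(i\lambda-x)^{-1}$. For symplectic spaces, the maps in part (i) of the next lemma are the projection morphisms of \cite{GeIf}, and those in part (iii) appear in \cite[Prop.~3.7]{BuGr}.

\begin{lem}\label{Tools}
Let $(X,\sigma)$ be a presymplectic space.
\begin{itemize}
\item[(i)] For each subspace $Y$ there is a homomorphism $\varrho_Y:\cR(X)\to\cR(Y)$ sending $R(\lambda,f)$ to $R(\lambda,f)$ if $f\in Y$ and to $0$ otherwise. Hence $\cR(Y)\subseteq\cR(X)$.
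\item[(ii)] For each $f\in X$ there is a unique unital homomorphism $u\mapsto u(\phi(f))$ from $C(\Rd)$ to $\cR(X)$ with $r_\lambda(\phi(f))=R(\lambda,f)$ for all $\lambda$. It is injective if $f\neq0$.
\item[(iii)] For each $\ell\in X^*$ there is an automorphism $\beta_\ell$ with $\beta_\ell\big(u(\phi(f))\big)=u(\phi(f)-\ell(f))$.
\item[(iv)] $\cR(X,-\sigma)$ is isomorphic to the opposite algebra of $\cR(X,\sigma)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Only \eqref{CCR} and \eqref{Sum} need to be checked. If $f$ or $g$ lies outside $Y$, both sides of these relations are sent to zero; in \eqref{Sum} one uses that $f+g\notin Y$ if exactly one of the vectors lies in $Y$. The map $\varrho_Y$ is a left inverse of the canonical map $\cR(Y)\to\cR(X)$, which is therefore injective.

(ii)--(iv) The algebra $\cR(X)$ is the closure of the directed union of the $\cR(E)$ with $\dim(E)<\infty$. Each such $E$ embeds into a finite dimensional symplectic space $S$, so $\cR(E)$ acts faithfully in the Schr\"odinger representation of $\cR(S)$. There (ii) is the functional calculus of the selfadjoint operator $\phi(f)$, whose spectrum is $\R$ if $f\neq0$. The map in (iii) is implemented on $\cR(E)$ by a Weyl operator of $S$. For (iv) take a conjugation $C$. The operators $C\phi(f)C$ form a Schr\"odinger system for $-\sigma$, and the linear antihomomorphism $A\mapsto CA^*C$ takes the resolvents of $\phi(f)$ to those of $C\phi(f)C$. The maps obtained for different $E$ are compatible and isometric, so they extend to $\cR(X)$.
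\end{proof}

Ideals are always closed and two--sided, and prime ideals are proper. We use without comment that every ideal of a C*--algebra is an intersection of prime ideals and that a unital prime C*--algebra has trivial center. If $X$ is symplectic, the finite dimensional symplectic subspaces $S$ are cofinal among the finite dimensional subspaces. Hence every nonzero ideal of $\cR(X)$ has nonzero intersection with $\cR(S)$ for all sufficiently large $S$, cf.\ \cite[Prop.~II.8.2.4]{Bla}, and then contains the compact operators in $\cR(S)$.

\section{Prime ideals}
\label{Primes}

In this section $(X,\sigma)$ is any presymplectic space. We show that the labels which enumerate the primitive ideals of finite systems in \cite[Sect.~3]{Bu} enumerate the prime ideals in general. The way in which a label is extracted from an ideal is modeled on \cite[Prop.~4.7]{BuGr}.

\begin{defi}
For $f\in X$ and $t\in\Rd$ let $\cJ(f,t)$ be the ideal generated by the elements $u(\phi(f))$ with $u(t)=0$. A label is a pair $(Y,\varphi)$ consisting of a subspace $Y\subseteq X$ and a linear functional $\varphi$ on $\rad Y$. The ideal $\cP(Y,\varphi)$ is generated by the ideals $\cJ(g,\infty)$, $g\in X\backslash Y$, and $\cJ(f,\varphi(f))$, $f\in\rad Y$.
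\end{defi}

Since $r_\lambda$ is injective on $\Rd$, the ideal $\cJ(f,t)$ is generated by the single element $R(\lambda,f)-r_\lambda(t)\un$, for any $\lambda$. So these are the principal ideals studied in \cite[Sect.~4]{Bu}. Note that
\begin{equation}\label{Shift}
\beta_\ell(\cJ(f,t))=\cJ(f,t+\ell(f))\,,\qquad
\beta_\ell(\cP(Y,\varphi))=\cP(Y,\varphi+\ell\rest\rad Y)\,.
\end{equation}

\begin{lem}\label{Quot}
For every label, $\cR(X)/\cP(Y,\varphi)\cong\cR(Y/\rad Y)$. One has $\cJ(f,\infty)\subseteq\cP(Y,\varphi)$ iff $f\notin Y$. For $t\in\R$ one has $\cJ(f,t)\subseteq\cP(Y,\varphi)$ iff $f\in\rad Y$ and $\varphi(f)=t$.
\end{lem}

\begin{proof}
By \eqref{Shift} we may assume $\varphi=0$. Let $q:Y\to Y/\rad Y$ be the quotient map. The surjection $\pi\doteq\alpha_q\circ\varrho_Y$ annihilates $\cP(Y,0)$. Let $f\in Y$ and $g\in\rad Y$. Modulo $\cP(Y,0)$ we have $R(\mu,g)\equiv(i\mu)^{-1}\un$, so \eqref{Sum} gives
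\[
R(\lambda,f)\equiv R(\lambda+\mu,f+g)\big(\un+i\mu R(\lambda,f)\big)\,.
\]
In the limit $\mu\to0$ we get $R(\lambda,f)\equiv R(\lambda,f+g)$. Thus $R(\lambda,qf)\mapsto R(\lambda,f)+\cP(Y,0)$ defines a homomorphism, and it is inverse to the map induced by $\pi$. The remaining statements hold because $R(\lambda,qf)$ is never zero and is a scalar only if $qf=0$.
\end{proof}

\begin{teo}\label{PrimeThm}
The map $(Y,\varphi)\mapsto\cP(Y,\varphi)$ is a bijection from the labels onto the prime ideals of $\cR(X)$. Moreover,
\begin{equation}\label{Order}
\cP(Y,\varphi)\subseteq\cP(Y',\varphi')\quad\Longleftrightarrow\quad
\rad Y\subseteq Y'\subseteq Y\ \text{ and }\ \varphi'\rest\rad Y=\varphi\,.
\end{equation}
\end{teo}

\begin{proof}
Injectivity and \eqref{Order} follow from Lemma~\ref{Quot}. The space $Y/\rad Y$ is symplectic, so any two nonzero ideals of $\cR(Y/\rad Y)$ contain the compact operators of a common subalgebra $\cR(S)$. Hence $\cP(Y,\varphi)$ is prime.

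Conversely, let $\cP$ be prime. By \eqref{CCR},
\[
R(\lambda,f)R(\mu,g)=\big(R(\mu,g)+i\sigma(f,g)R(\lambda,f)R(\mu,g)^2\big)R(\lambda,f)\,.
\]
So for each polynomial $A$ in the resolvents there is an $A'$ with $R(\lambda,f)A=A'R(\lambda,f)$, cf.\ \cite[Thm.~3.8]{BuGr}. Thus $R(\lambda,f)B\in\cP$ implies $R(\lambda,f)\cR(X)B\subseteq\cP$, and then $R(\lambda,f)\in\cP$ or $B\in\cP$. We conclude that
\begin{equation}\label{Product}
\text{a product of resolvents lies in }\cP\text{ only if one of its factors does.}
\end{equation}
By \eqref{Hom}, \eqref{Sum} and \eqref{Product}, the set $Y\doteq\{f\in X:\cJ(f,\infty)\not\subseteq\cP\}$ is a subspace. If $f\in\rad Y$, the elements $u(\phi(f))$ are central modulo $\cP$, hence scalar. They are therefore given by evaluation of $u$ at a point $\varphi(f)$, which is finite because $f\in Y$. Inserting these scalars into \eqref{Hom} and \eqref{Sum} shows that $\varphi$ is linear. Thus $\cP(Y,\varphi)\subseteq\cP$, and by \eqref{Shift} we may assume $\varphi=0$.

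The image of $\cP$ in $\cR(Y/\rad Y)$ is a prime ideal which contains no resolvent. If it were nonzero, it would contain the compact operators of some $\cR(S)$, and with them a product of resolvents. This is excluded by \eqref{Product}, so $\cP=\cP(Y,\varphi)$.
\end{proof}

In particular, the maximal ideals are those with isotropic $Y$, as in \cite[Sect.~4]{Bu}. They are the kernels of the characters $\chi_{Y,\varphi}$, which take the value $r_\lambda(\varphi(f))$ on $R(\lambda,f)$ if $f\in Y$ and the value $0$ otherwise. Under the standing assumption of \cite{Bu}, the theorem also yields the primitive ideals in every dimension.

\begin{cor}
Let $X$ be a complex pre--Hilbert space and let $\sigma$ be the imaginary part of its scalar product. Then the primitive ideals of $\cR(X)$ are exactly the ideals $\cP(Y,\varphi)$.
\end{cor}

\begin{proof}
Primitive ideals are prime, so we have to find a faithful irreducible representation of $\cR(Y/\rad Y)$. We use the usual purification of quasifree states. On the real Hilbert space completion of $Y$ write $\sigma(f,g)=(f,Ag)$ with a bounded antisymmetric operator $A=J|A|$. Then $Y\cap\Ker A=\rad Y$. The completion of the orthogonal complement of $\Ker A$ with respect to $(f,|A|g)$ is a complex Hilbert space, with complex structure $\pm J$ and symplectic form $\sigma$. It contains $Y/\rad Y$ as a dense real subspace. By strong continuity of the Weyl operators, its Fock representation is irreducible on $\cR(Y/\rad Y)$. The kernel is a prime ideal containing no resolvent, so it is zero.
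\end{proof}

\section{Constraint ideals and the geometry of $X$}
\label{Geometry}

In this section all spaces are symplectic. We recover $X$, and $\sigma$ up to a factor, from the lattice of ideals of $\cR(X)$. The ideals $\cJ(f,t)$ with $f\neq0$ and $t\in\R$ will be called \emph{constraint ideals}. The first task is to characterize them without reference to the generators.

\begin{lem}\label{Constraint}
The constraint ideals are the minimal elements in the set of nonzero, countably generated prime ideals. One has $\cJ(f,t)=\cJ(f',t')$ iff $(f',t')=(\nu f,\nu t)$ for some $\nu\neq0$.
\end{lem}

\begin{proof}
Modulo $\cJ(f,t)$ the resolvent $R(\lambda,f)$ is a nonzero scalar. If $\sigma(f,g)\neq0$, relation \eqref{CCR} therefore gives $R(\mu,g)^2\in\cJ(f,t)$, and then $R(\mu,g)\in\cJ(f,t)$ by normality. Since $\rad(f^\perp)=\R f$, it follows that $\cJ(f,t)=\cP(f^\perp,\varphi)$ with $\varphi(f)=t$. So the constraint ideals are nonzero, singly generated and prime. By Lemma~\ref{Quot}, an inclusion between two of them holds only if their parameters are proportional, and then they are equal.

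It remains to show that every nonzero, countably generated prime ideal $\cP(Y,\varphi)$ contains a constraint ideal, i.e.\ that $\rad Y\neq\{0\}$. Suppose $\rad Y=\{0\}$. Then $Y\neq X$, and the ideal is generated by the $R(1,g)$ with $g\notin Y$, hence by countably many of them, say $R(1,g_n)$. As $\dim(X)\geq2$, uncountably many lines through the origin are not contained in $Y$. So there is a $g\notin Y$ which is not a multiple of any $g_n$. The character $\chi_{\R g,0}$ annihilates all $R(1,g_n)$ but not $R(1,g)$, a contradiction.
\end{proof}

An ideal is countably generated iff, whenever it is the closed sum of a family of ideals, it is the closed sum of a countable subfamily. This property and primeness only involve the inclusion order. Hence any lattice isomorphism between the ideals of two resolvent algebras maps the constraint ideals onto the constraint ideals.

We will apply the fundamental theorem of projective geometry in the following form \cite[Ch.~III]{Baer}. A bijection between the one--dimensional subspaces of two real vector spaces of dimension at least three, finite or not, which preserves coplanarity in both directions is induced by a linear bijection. The passage from orthogonality to coplanarity below is familiar from Uhlhorn's version of Wigner's theorem \cite{Uh}.

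\begin{teo}\label{Lattice}
Let $(X,\sigma)$, $(X',\sigma')$ be symplectic spaces and let $\Lambda$ be an isomorphism from the lattice of ideals of $\cR(X)$ onto that of $\cR(X')$. If $\dim(X)\leq2$, then $\dim(X')=\dim(X)$. If $\dim(X)\geq4$, there are a unique linear bijection $T:X\to X'$ and a unique $\ell\in X^*$ such that
\begin{equation}\label{Affine}
\Lambda\,\cJ(f,t)=\cJ'(Tf,t+\ell(f))\,,\qquad f\in X\backslash\{0\}\,,\ t\in\R\,.
\end{equation}
There is a constant $c\neq0$ with $\sigma'(Tf,Tg)=c\,\sigma(f,g)$ for all $f,g\in X$, and
\begin{equation}\label{AllPrimes}
\Lambda\,\cP(Y,\varphi)=\cP'\big(TY,(\varphi+\ell)\circ T^{-1}\big)\quad\text{for all labels }(Y,\varphi)\,.
\end{equation}
\end{teo}

\begin{proof}
Call finitely many constraint ideals \emph{compatible} if their sum is proper, i.e.\ contained in a prime ideal. This relation is preserved by $\Lambda$ and its inverse. By Lemma~\ref{Quot}, the ideals $\cJ(f_j,t_j)$ are compatible iff the $f_j$ span an isotropic subspace on which $f_j\mapsto t_j$ extends to a linear functional. In particular, distinct ideals $\cJ(f,s)$, $\cJ(g,t)$ are compatible iff $g\in f^\perp\backslash\R f$. So $\dim(X)=0$ iff there are no constraint ideals, and $\dim(X)\geq4$ iff there are two distinct compatible ones. This proves the first statement, and we assume from now on that both dimensions are at least four.

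In a first step we construct $T$. The set $f^\perp\backslash\R f$ spans $f^\perp$ and thus determines $\R f$. Hence two constraint ideals belong to the same line $\R f$ iff the sets of their compatible partners, the ideal itself excluded in each case, coincide. So $\Lambda$ induces a bijection between the lines of $X$ and of $X'$, and it preserves orthogonality in both directions. A line lies in the span of two others iff it is orthogonal to every line which is orthogonal to both. Consequently the bijection is induced by a linear bijection $T$. For $f\neq0$ the functionals $\sigma'(Tf,T\,\cdot\,)$ and $\sigma(f,\cdot\,)$ have the same kernel and so differ by a factor $c(f)\neq0$. Both depend linearly and injectively on $f$, so $c(f)$ is constant.

In a second step we treat the parameter $t$. We have $\Lambda\cJ(f,t)=\cJ'(Tf,h_f(t))$ with bijections $h_f$ of $\R$ satisfying $h_{\nu f}(\nu t)=\nu h_f(t)$ for $\nu\neq0$. Let $f,g$ be orthogonal and linearly independent. The ideals $\cJ(f,s)$, $\cJ(g,t)$, $\cJ(f+g,s+t)$ are compatible, hence so are their images, which means that
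\[
h_{f+g}(s+t)=h_f(s)+h_g(t)\,.
\]
Put $\ell(f)\doteq h_f(0)$, $\ell(0)\doteq0$ and $k_f\doteq h_f-\ell(f)$. Then $\ell$ is homogeneous and is additive on orthogonal pairs. Moreover, $k_f=k_{f+g}=k_g$ for $f,g$ as above. Given any nonzero $f,f'$, the space $\{f,f'\}^\perp$ has dimension at least two and contains a vector $g$ outside $\R f\cup\R f'$. So $k\doteq k_f$ does not depend on $f$. Now $k(\nu t)=\nu k(t)$ gives $k(t)=at$ with $a\neq0$. Replacing $T$ and $\ell$ by $T/a$ and $\ell/a$, we arrive at \eqref{Affine}.

To see that $\ell$ is linear, let $\sigma(f,g)\neq0$ and choose $f',g'\in\{f,g\}^\perp$ with $\sigma(f',g')=-\sigma(f,g)$. Then $f\pm f'$ is orthogonal to $g\pm g'$. Evaluating $\ell(f+g\pm(f'+g'))$ in two ways yields
\[
\ell(f+g)\pm\ell(f'+g')=\ell(f)+\ell(g)\pm\big(\ell(f')+\ell(g')\big)\,,
\]
and the sum of these two equations gives $\ell(f+g)=\ell(f)+\ell(g)$. Uniqueness of $T$ and $\ell$ follows from the last part of Lemma~\ref{Constraint}, applied for all $t$.

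Finally, the label of a prime ideal $\cP=\cP(Y,\varphi)$ can be read off from the constraint ideals. Those contained in $\cP$ determine $\rad Y$ and $\varphi$. Furthermore, a vector $f\neq0$ lies in $Y$ iff $\cP+\cJ(f,t)$ is proper for some $t\in\R$. Indeed, if $f\notin Y$, the sum contains $r_\lambda(t)\un$. If $f\in Y$, extend $\varphi$ to a functional $\psi$ on the isotropic space $Z\doteq\rad Y+\R f$; then $\cP(Z,\psi)$ contains $\cP$ and $\cJ(f,\psi(f))$. Hence \eqref{Affine} implies \eqref{AllPrimes}.
\end{proof}

A positive factor can be absorbed by rescaling $T$, and an algebra has the same ideals as its opposite. With Lemma~\ref{Tools}(iv) we therefore obtain the exact information content of the ideals.

\begin{cor}\label{Sign}
The resolvent algebras of two symplectic spaces $(X,\sigma)$, $(X',\sigma')$ have isomorphic lattices of ideals iff $(X',\sigma')$ is isomorphic to $(X,\sigma)$ or to $(X,-\sigma)$.
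\end{cor}

\section{Compact perturbations and the scale of $\sigma$}
\label{Scale}

The constant $c$ will be fixed by a statement about one degree of freedom, which we prove in this section. It says that Planck's constant, including its sign, is determined by the classes of the resolvents in the Calkin algebra. Let $Q$ and $P=-i\,d/dx$ be the position and momentum operators on $\cH\doteq L^2(\R)$, and put
\[
G_s\doteq e^{isP^2/2}\,,\qquad Q_s\doteq Q+sP=G_sQG_s^*\,,\qquad s\in\R\,.
\]

\begin{teo}\label{Planck}
Let $c\in\R\backslash\{0\}$ and let $V$ be a bounded operator on $\cH$ which is unitary modulo $\cK$. If
\[
K_\pm(s)\doteq V\,r_{\pm1}(Q_{cs})-r_{\pm1}(Q_s)\,V
\]
is compact for both signs and all $s\in\R$, then $c=1$.
\end{teo}

Since $[Q,Q_\hbar]=i\hbar\un$, the pair $(Q,Q_\hbar)$ is an irreducible Schr\"odinger pair for each $\hbar\neq0$. The idea is to regard $\hbar\to0$ as a classical limit. We use the Berezin quantization associated with this pair and recall its standard properties, cf.\ \cite[Ch.~II.2]{La}.

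For $z=x+iy\in\C$ let $\psi_z$ be the coherent state in which $Q$ and $Q_\hbar$ have the mean values $x$ and $y$. Thus $\psi_z$ is a unit vector with $(Q+iQ_\hbar)\psi_z=z\psi_z$ if $\hbar>0$, and with $(Q-iQ_\hbar)\psi_z=\bar z\psi_z$ if $\hbar<0$. For bounded continuous $F$ put
\[
B_\hbar(F)\doteq\int F(z)\,|\psi_z\rangle\langle\psi_z|\,\frac{d^2z}{2\pi|\hbar|}\,.
\]
The map $B_\hbar$ is unital and completely positive, and $B_\hbar(F)$ is compact if $F$ has compact support. For functions of $x$ or of $y$ alone,
\begin{equation}\label{Marginal}
B_\hbar(u\otimes1)=(u*\delta_\hbar)(Q)\,,\qquad B_\hbar(1\otimes u)=(u*\delta_\hbar)(Q_\hbar)\,,
\end{equation}
where $\delta_\hbar$ is the centered Gaussian density of variance $|\hbar|/2$. In the orthonormal basis $\xi_0,\xi_1,\dots$ of oscillator eigenstates centered at a point $z_0$ one has
\begin{equation}\label{Matrix}
\langle\xi_m,B_\hbar(F)\xi_n\rangle=\frac1\pi\int F\big(z_0+\sqrt{2|\hbar|}\,w^\sharp\big)\,\frac{w^m\bar w^n}{\sqrt{m!\,n!}}\,e^{-|w|^2}d^2w\,,
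\end{equation}
where $w^\sharp=w$ if $\hbar>0$ and $w^\sharp=\bar w$ if $\hbar<0$. We apply $B_\hbar$ to the algebra $\cC\doteq C(\Rd\times\Rd)$ and write $F_\Delta(x)\doteq F(x,x)$ for the restriction of $F\in\cC$ to the diagonal.

\begin{lem}\label{Classical}
Let $F,F'\in\cC$. As $\hbar\to0$, one has $\|B_\hbar(F)B_\hbar(F')-B_\hbar(FF')\|\to0$, and $B_\hbar(F)\to F_\Delta(Q)$ in the strong--$*$ topology.
\end{lem}

\begin{proof}
The maps $B_\hbar$ define a unital completely positive map from $\cC$ to the C*--algebra of bounded families of operators modulo those tending to zero in norm. For $u\in C(\Rd)$ we have $u*\delta_\hbar\to u$ uniformly. By \eqref{Marginal} the map is thus a homomorphism on $C(\Rd)\otimes1$ and on $1\otimes C(\Rd)$. By Choi's theorem \cite{Ch} these algebras lie in its multiplicative domain, which is a C*--algebra and hence all of $\cC$. The second statement holds on the two subalgebras, since $G_\hbar\to\un$ strongly. It extends to $\cC$ by the first statement and by norm density.
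\end{proof}

\begin{lem}\label{Compare}
Under the assumptions of Theorem~\ref{Planck} there is a unitary $U$ on $\cH\oplus\cH$ such that, for all $F\in\cC$ with $F_\Delta=0$,
\[
\lim_{s\to0}\ \big\|U\big(B_{cs}(F)\oplus0\big)U^*-B_s(F)\oplus0\big\|=0\,.
\]
\end{lem}

\begin{proof}
The operator $V$ differs from the partial isometry in its polar decomposition by a compact operator. So we may assume that $V$ is a partial isometry, with $\un-V^*V$ and $\un-VV^*$ of finite rank.

The functions $K_\pm:\R\to\cK$ are strongly continuous. If $E_n$ are finite rank projections increasing to $\un$, the functions $E_nK_\pm(\,\cdot\,)E_n$ are norm continuous and converge to $K_\pm$ pointwise in norm. By Baire's theorem on pointwise limits of continuous functions, each of $K_+$, $K_-$ is norm continuous at the points of a dense $G_\delta$ set. Pick a common point of continuity $s_0$. Replacing $V$ by $G_{s_0}^*VG_{cs_0}$ replaces $K_\pm(s)$ by $G_{s_0}^*K_\pm(s_0+s)G_{cs_0}$, so we may assume $s_0=0$.

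For $F\in\cC$ put
\[
D_s(F)\doteq VB_{cs}(F)-B_s(F)V\,,\qquad D(F)\doteq[V,F_\Delta(Q)]\,.
\]
All $D(F)$ are compact, because $K_\pm(0)$ are compact and $r_{\pm1}$ generate $C(\Rd)$. We claim that $D_s(F)\to D(F)$ in norm as $s\to0$. The set of $F$ for which this holds is a closed subspace containing $1$. By \eqref{Marginal} it contains $r_{\pm1}\otimes1$, and by the norm continuity of $K_\pm$ at $0$ it contains $1\otimes r_{\pm1}$. If it contains $F$ and $F'$, Lemma~\ref{Classical} and the compactness of $D(F)$, $D(F')$ give, in norm,
\[
D_s(FF')=D_s(F)B_{cs}(F')+B_s(F)D_s(F')+o(1)\ \longrightarrow\ D(F)F'_\Delta(Q)+F_\Delta(Q)D(F')=D(FF')\,.
\]
The claim now follows from the Stone--Weierstrass theorem.

Let $F_\Delta=0$. Then $D_s(F)\to0$, and by Lemma~\ref{Classical} also $(\un-V^*V)B_{cs}(F)\to0$ and $B_s(F)(\un-VV^*)\to0$ in norm. Hence the Halmos dilation
\[
U\doteq\begin{pmatrix}V&\un-VV^*\\ \un-V^*V&-V^*\end{pmatrix}
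\]
has the required property.
\end{proof}

We now compare two invariants of the quantizations $B_s$ and $B_{cs}$. The first is the distribution of eigenvalues. The second is the index of the quantized Bott projection; that it equals $\pm1$ is a known form of Bott periodicity \cite{ENN}, and we compute it directly in order to keep track of the sign. For projections $\Pi,\Pi'$ with compact difference, let $\ind(\Pi,\Pi')$ be the Fredholm index of $\Pi'$ as a map from the range of $\Pi$ to the range of $\Pi'$. It is unchanged if $\Pi$ is replaced by a projection at distance less than one which also differs from $\Pi'$ by a compact operator \cite{ASS}.

\begin{proof}[Proof of Theorem~\ref{Planck}]
Fix a nonincreasing $C^1$ function $u$ on $[0,\infty)$ with $u(0)=1$ and $u=0$ on $[1,\infty)$. Put $z_0\doteq2i$ and
\[
F_0(z)\doteq u(|z-z_0|^2)\,,\qquad F_1(z)\doteq\sqrt{F_0(z)(1-F_0(z))}\ \frac{z-z_0}{|z-z_0|}\,,\qquad F_1(z_0)\doteq0\,.
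\]
These functions are continuous and supported in the closed unit disc about $z_0$, which does not meet the diagonal $x=y$. So Lemma~\ref{Compare} applies to $F_0$, $F_1$ and $\overline{F_1}$.

We first show that $|c|=1$. By \eqref{Matrix}, $B_\hbar(F_0)$ is diagonal with eigenvalues
\[
u_n(\hbar)=\int_0^\infty u(2|\hbar|\tau)\,\rho_n(\tau)\,d\tau\,,\qquad\rho_n(\tau)\doteq\frac{\tau^ne^{-\tau}}{n!}\,.
\]
Since $\rho_{n+1}'=\rho_n-\rho_{n+1}$, an integration by parts gives the first of the estimates
\begin{equation}\label{Eigen}
0\leq u_n(\hbar)-u_{n+1}(\hbar)\leq2|\hbar|\,\|u'\|_\infty\,,\qquad
\big|u_n(\hbar)-u\big(2|\hbar|(n+1)\big)\big|\leq2|\hbar|\sqrt{n+1}\,\|u'\|_\infty\,.
\end{equation}
The second holds because the probability density $\rho_n$ has mean and variance $n+1$. Thus the $u_n(\hbar)$ are the singular values of $B_\hbar(F_0)\oplus0$ in decreasing order. By Lemma~\ref{Compare} and the min--max principle, $\sup_n|u_n(cs)-u_n(s)|\to0$ as $s\to0$. For given $\tau>0$ take $n=\lfloor\tau/(2|s|)\rfloor$. Then \eqref{Eigen} yields $u(|c|\tau)=u(\tau)$. If $|c|\neq1$, iteration of this equation would give $u(0)=u(1)$. Hence $|c|=1$.

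Next we show that $c>0$. Consider the projections
\[
p\doteq\begin{pmatrix}F_0&\overline{F_1}\\ F_1&1-F_0\end{pmatrix}\in M_2(\cC)\,,\qquad
p_\infty\doteq\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\]
Applying $B_\hbar$ to the entries gives a selfadjoint operator $B_\hbar(p)$ on $\C^2\otimes\cH$, and $B_\hbar(p)-p_\infty$ is compact. By Lemma~\ref{Classical}, $\|B_\hbar(p)^2-B_\hbar(p)\|\to0$. So the spectral projection $\Pi_\hbar$ of $B_\hbar(p)$ for $(\frac12,\infty)$ satisfies $\|\Pi_\hbar-B_\hbar(p)\|\to0$, and $\Pi_\hbar-p_\infty$ is compact. Lemma~\ref{Compare}, applied to the entries of $p-p_\infty$, shows that
\[
\big\|(1\otimes U)(\Pi_{cs}\oplus p_\infty)(1\otimes U)^*-\Pi_s\oplus p_\infty\big\|\to0\,.
\]
As $1\otimes U$ commutes with $p_\infty\oplus p_\infty$, we obtain
\begin{equation}\label{IndexEq}
\ind(\Pi_{cs},p_\infty)=\ind(\Pi_s,p_\infty)\qquad\text{for small }s\neq0\,.
\end{equation}

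If $\hbar>0$, formula \eqref{Matrix} shows that $B_\hbar(F_1)$ maps $\xi_{n+1}$ into $\C\xi_n$ and annihilates $\xi_0$. Hence $B_\hbar(p)$ and $p_\infty$ are reduced by the planes spanned by $(\xi_{n+1},0)$ and $(0,\xi_n)$, $n\geq0$, and by the remaining line $\C(\xi_0,0)$. By \eqref{Eigen} the trace of $B_\hbar(p)$ on each plane is $1+O(\hbar)$, uniformly in $n$. For small $\hbar$, both $\Pi_\hbar$ and $p_\infty$ therefore have rank one on every plane, and the planes do not contribute to the index. On the line, $B_\hbar(p)=u_0(\hbar)\to1$ and $p_\infty=0$. So the index is $+1$.

If $\hbar<0$, then $B_\hbar(F_1)$ maps $\xi_n$ into $\C\xi_{n+1}$. The planes are now spanned by $(\xi_n,0)$ and $(0,\xi_{n+1})$ and again do not contribute. On the remaining line $\C(0,\xi_0)$ we have $B_\hbar(p)=1-u_0(\hbar)\to0$ and $p_\infty=1$. So the index is $-1$. By \eqref{IndexEq}, $cs$ and $s$ have the same sign.
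\end{proof}

\section{Isomorphism classes}
\label{Classes}

We now combine the two preceding sections. Morita equivalence is understood in the strong sense of Rieffel, so it is implied by isomorphism and by stable isomorphism. We need the following standard facts \cite{Ri}, \cite[Sect.~II.7.6]{Bla}. Unital C*--algebras $\cA$, $\cA'$ are Morita equivalent iff there is an isomorphism $\gamma:\cA'\to eM_n(\cA)e$ for some $n$ and some full projection $e\in M_n(\cA)$. In that case
\begin{equation}\label{Rieffel}
\Lambda\cJ\doteq\gamma^{-1}\big(eM_n(\cJ)e\big)
\end{equation}
is an isomorphism of the lattices of ideals, corresponding quotients are Morita equivalent, and the centers of $\cA$ and $\cA'$ are isomorphic.

\begin{pro}\label{One}
Let $X,X'$ be symplectic spaces with $\dim(X)\geq4$ and let $\gamma:\cR(X')\to eM_n(\cR(X))e$ be an isomorphism, where $e$ is a full projection. Then the map $T$ which Theorem~\ref{Lattice} assigns to \eqref{Rieffel} is symplectic, i.e.\ $c=1$.
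\end{pro}

\begin{proof}
Composing $\gamma$ with $\alpha_T\circ\beta_\ell:\cR(X,c\sigma)\to\cR(X',\sigma')$, we may assume by \eqref{Shift} and \eqref{AllPrimes} that $(X',\sigma')=(X,c\sigma)$ and that $\Lambda$ preserves all labels. Choose $f,g$ with $\sigma(f,g)=1$ and let $S$ be their span. Passing to the quotients by the ideals with label $(S,0)$, and keeping the notation, we get an isomorphism
\[
\gamma:\cR(S,c\sigma)\to eM_n(\cR(S,\sigma))e\,.
\]
Let $\chi$, $\chi'$ be characters of $\cR(S,\sigma)$ and $\cR(S,c\sigma)$ with the same label. The homomorphism $\chi\circ\gamma$, where $\chi$ acts on the matrix entries, has range $\chi(e)M_n(\C)\chi(e)$ and kernel $\Ker\chi'$. Hence $\chi(e)$ has rank one, and
\begin{equation}\label{Symbols}
\chi\big(\gamma(R'(\lambda,h))\big)=\chi'(R'(\lambda,h))\,\chi(e)=\chi(R(\lambda,h))\,\chi(e)\,,\qquad h\in S\,.
\end{equation}

We realize both algebras on $\cH=L^2(\R)$, with $\phi(f)=\phi'(f)=Q$, $\phi(g)=P$ and $\phi'(g)=cP$. The corner $eM_n(\cR(S,\sigma))e$ contains the compact operators on $e\cH^n$, so $\gamma$ is a faithful irreducible representation on this space. Hence $\gamma(A)=WAW^*$ for an isometry $W:\cH\to\cH^n$ with $WW^*=e$.

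The product of two resolvents belonging to linearly independent vectors of $S$ is compact. So $\cR(S,\sigma)/\cK$ is abelian, equal to $C(\Omega)$, say. By Theorem~\ref{PrimeThm}, $\Omega$ consists of the point $\infty\doteq\chi_{\{0\},0}$ and one open copy of $\R$ for each line in $S$. It is thus the one--point compactification of a disjoint union of copies of $\R$, i.e.\ a family of circles joined at $\infty$.

The line bundle $\chi\mapsto\chi(e)\C^n$ over $\Omega$ is trivial. Indeed, let $\eta$ be a unit vector in the fiber over $\infty$. By continuity, $\chi(e)\eta$ has no zero on all but finitely many of the circles. On each remaining circle there is a nowhere vanishing section with value $\eta$ at $\infty$, because complex line bundles over a circle are trivial. We normalize the resulting section and lift it to a column $b\in\cR(S,\sigma)^n$, viewed as an operator $\cH\to\cH^n$. Writing $\equiv$ for equality modulo compact operators, we have $b^*b\equiv\un$ and $bb^*\equiv e$.

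Therefore $V\doteq b^*W$ is unitary modulo $\cK$. By \eqref{Symbols}, $\gamma(R'(\lambda,h))\equiv R(\lambda,h)e$, where $R(\lambda,h)$ acts diagonally on $\cH^n$. It follows that
\[
VR'(\lambda,h)=b^*\gamma(R'(\lambda,h))W\equiv b^*R(\lambda,h)W\equiv R(\lambda,h)V\,.
\]
For $h=f+sg$ and $\lambda=\pm1$ this is the hypothesis of Theorem~\ref{Planck}, so $c=1$.
\end{proof}

Degenerate forms are reduced to the symplectic case by the next lemma.

\begin{lem}\label{Radical}
Let $(X,\sigma)$ be a presymplectic space and let $N\doteq\rad X$.
\begin{itemize}
\item[(i)] $\cR(X)$ has minimal prime ideals, and the quotient by any of them is isomorphic to $\cR(X/N)$.
\item[(ii)] The center of $\cR(X)$ is $\cR(N)$.
\item[(iii)] The cardinal $\dim(N)$ is determined by the isomorphism class of $\cR(N)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) By \eqref{Order}, $\cP(X,0)$ is minimal. Given any label $(Y,\varphi)$, let $\widetilde Y$ be the sum of $Y$ and a linear complement of $Y+N$ in $X$. Then $\widetilde Y+N=X$ and $\rad\widetilde Y=\widetilde Y\cap N=Y\cap N$. Let $\psi\doteq\varphi\rest Y\cap N$. By \eqref{Order},
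\begin{equation}\label{Below}
\cP(\widetilde Y,\psi)\subseteq\cP(Y,\varphi)\cap\cP(Y\cap N,\psi)\,.
\end{equation}
If $\cP(Y,\varphi)$ is minimal, it equals $\cP(\widetilde Y,\psi)$, and $\widetilde Y/\rad\widetilde Y\cong X/N$.

(ii) The subalgebra $\cR(N)$ is central by \eqref{CCR}. If $A$ is central, so is $A'\doteq A-\varrho_N(A)$. For any label $(Y,\varphi)$, the element $A'$ is a scalar modulo $\cP(\widetilde Y,\psi)$. By \eqref{Below} this scalar is $\chi_{Y\cap N,\psi}(A')$, which vanishes since the character factors through $\varrho_N$. So $A'$ lies in every prime ideal, and $A=\varrho_N(A)$.

(iii) The spectrum of the abelian algebra $\cR(N)$ consists of the characters $\chi_{Y,\varphi}$ with $Y\subseteq N$ and $\varphi\in Y^*$; for finite dimensional $N$ it was studied in \cite{Nu}. For fixed finite dimensional $Y$ these characters form a homeomorphic copy of $Y^*$. So $\R^k$ embeds into the spectrum whenever $k\leq\dim(N)$. Conversely, let $\dim(N)<\infty$ and let $\R^k$ be embedded. Choose a point of $\R^k$ whose space $Y$ has maximal dimension. The spaces of nearby points contain $Y$, because $\chi(R(1,f))\neq0$ is an open condition, and so they equal $Y$. Thus an open subset of $\R^k$ embeds into $Y^*$, and $k\leq\dim(N)$ by invariance of domain. Hence $\cR(N)$ detects whether $\dim(N)$ is finite and, if so, its value.

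If $\dim(N)$ is infinite, it is the least infinite cardinal $\kappa$ such that some maximal ideal has at most $\kappa$ generators. Indeed, $\cP(N,0)$ is generated by the principal ideals $\cJ(f_j,0)$, where $f_j$ runs through a basis, since only one character annihilates all of them. On the other hand, let $\kappa<\dim(N)$ be infinite. Any $\kappa$ elements of $\cP(Y,\varphi)$ lie in some $\cR(M)$ with $\dim(M)\leq\kappa$. Pick $g\in N\backslash M$. There are characters with the spaces $Y\cap M$ and $(Y\cap M)+\R g$ which both agree with $\chi_{Y,\varphi}$ on $\cR(M)$. Two different characters thus annihilate the given elements, so these do not generate a maximal ideal.
\end{proof}

We have now assembled everything for the main result.

\begin{teo}\label{Main}
For presymplectic spaces $(X,\sigma)$, $(X',\sigma')$ of arbitrary dimension the following statements are equivalent.
\begin{itemize}
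\item[(i)] $(X,\sigma)$ and $(X',\sigma')$ are isomorphic.
\item[(ii)] $\cR(X,\sigma)$ and $\cR(X',\sigma')$ are isomorphic.
\item[(iii)] $\cR(X,\sigma)$ and $\cR(X',\sigma')$ are Morita equivalent.
\end{itemize}
\end{teo}

\begin{proof}
Only the implication from (iii) to (i) requires an argument. For symplectic spaces it follows from Theorem~\ref{Lattice} if $\dim(X)\leq2$, and from Proposition~\ref{One} otherwise. In general, let $N,N'$ be the radicals. The map \eqref{Rieffel} preserves minimal prime ideals. By Lemma~\ref{Radical}(i), $\cR(X/N)$ and $\cR(X'/N')$ are therefore Morita equivalent, so the symplectic spaces $X/N$ and $X'/N'$ are isomorphic. The centers are isomorphic as well, so $\dim(N)=\dim(N')$ by parts (ii) and (iii) of the lemma. Since $X$ is isomorphic to the orthogonal direct sum of $X/N$ and $N$, and likewise for $X'$, statement (i) follows.
\end{proof}

The argument also describes the individual isomorphisms. Let $\Aut_0\cR(X)$ be the group of automorphisms which map every ideal onto itself.

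\begin{teo}\label{Auto}
Let $X,X'$ be symplectic spaces with $\dim(X)\geq4$. Every isomorphism $\gamma:\cR(X)\to\cR(X')$ has a unique decomposition
\[
\gamma=\alpha_T\circ\beta_\ell\circ\gamma_0\,,
\]
where $T:X\to X'$ is a symplectic bijection, $\ell\in X^*$ and $\gamma_0\in\Aut_0\cR(X)$. In particular,
\[
\Aut\cR(X)\cong\Aut_0\cR(X)\rtimes\big(X^*\rtimes\operatorname{Sp}(X,\sigma)\big)\,.
\]
\end{teo}

\begin{proof}
Let $T,\ell$ be the data assigned to $\cJ\mapsto\gamma(\cJ)$ by Theorem~\ref{Lattice}. Proposition~\ref{One}, applied to $\gamma^{-1}$ with $n=1$ and $e=\un$, shows that $T$ is symplectic. By \eqref{Shift} and \eqref{AllPrimes}, $\gamma_0\doteq\beta_\ell^{-1}\circ\alpha_T^{-1}\circ\gamma$ fixes all prime ideals and hence all ideals. Uniqueness follows from that in \eqref{Affine}. Finally, $\Aut_0\cR(X)$ is a normal subgroup and $\alpha_T\circ\beta_\ell\circ\alpha_T^{-1}=\beta_{\ell\circ T^{-1}}$.
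\end{proof}

\begin{rem}
The theorem is false for $\dim(X)=2$. Let $\theta\neq\mathrm{id}$ be a diffeomorphism of $\R$ which is the identity outside $[0,1]$, and let $U\psi\doteq\sqrt{\theta'}\,\psi\circ\theta$ on $L^2(\R)$. Then $Uu(Q)U^*=u(\theta(Q))$. The operator $U-\un$ is supported in $L^2([0,1])$, and $1_{[0,1]}(Q)\,r_\lambda(P+sQ)$ is compact for all $s$. So $U$ commutes with the remaining resolvents modulo $\cK$ and induces an automorphism of $\cR(X)$. For $\phi(f)=Q$ it maps $\cJ(f,t)$ to $\cJ(f,\theta^{-1}(t))$, and $\theta^{-1}$ is not affine.
\end{rem}

We turn to examples. Let $X,X'$ carry vector space topologies for which their symplectic forms are continuous, and let $T:X\to X'$ be a linear bijection which preserves the forms up to a fixed sign. Then
\begin{equation}\label{Closable}
f_n\to0\ \text{ and }\ Tf_n\to h\qquad\text{imply}\qquad h=0\,,
\end{equation}
because $\sigma'(h,Tg)=\pm\lim\sigma(f_n,g)=0$ for all $g$. For Fr\'echet spaces, $T$ is thus a homeomorphism by the closed graph theorem. So the resolvent algebras over the Schwartz space and over $L^2(\R)$ are not isomorphic.

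The algebra also sees finer data. Consider the complex Sobolev spaces $H^s(\mathbb T^d)$, $s>0$, with $\sigma$ the imaginary part of the $L^2$ scalar product. The operator representing $\sigma$ in the $H^s$ scalar product has singular values of exact order $n^{-2s/d}$, and a symplectic homeomorphism changes them only by bounded factors. Conversely, if $s/d=s'/d'$, matching the Fourier bases in the order of increasing frequency gives a symplectic bijection. Hence these resolvent algebras are classified by the real number $s/d$.

Our last result shows that the sign left open in Corollary~\ref{Sign} is a real ambiguity, even for spaces with a complex structure. So Theorem~\ref{Main} cannot be obtained from the ideals alone. Let $\mathfrak c$ denote the cardinality of the continuum.

\begin{pro}\label{Many}
Equip the dense complex subspaces $X\subseteq\ell^2(\N)$ with the imaginary part $\sigma$ of the scalar product.
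\begin{itemize}
\item[(i)] The algebras $\cR(X,\sigma)$ fall into $2^{\mathfrak c}$ Morita equivalence classes.
\item[(ii)] For some such $X$, the algebra $\cR(X,\sigma)$ is not Morita equivalent to its opposite.
\end{itemize}
\end{pro}

\begin{proof}
We use that an infinite dimensional separable Hilbert space has Hamel dimension $\mathfrak c$ and that there are only $\mathfrak c$ closed real linear operators in $\ell^2(\N)$.

(i) There are $2^{\mathfrak c}$ dense complex subspaces. By \eqref{Closable}, an isomorphism between two of them is the restriction of a closed operator. So each isomorphism class has at most $\mathfrak c$ members, and Theorem~\ref{Main} applies.

(ii) Let $T$ be a closed real linear operator with dense domain $D$ such that $\sigma(Tf,Tg)=-\sigma(f,g)$ on $D$. Let $M$ be a complex subspace of Hamel dimension less than $\mathfrak c$. We claim that there is an $f\in D$ for which $f$ and $Tf$ are $\C$--linearly independent modulo $M$.

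Otherwise $Tf\in z(f)f+M$ with $z(f)\in\C$ for all $f\in D\backslash M$. By additivity of $T$, one has $z(f)=z(g)$ whenever $f,g$ are $\C$--linearly independent modulo $M$. The domain $D$ is a real Hilbert space in the graph norm and so has dimension $\mathfrak c$. Hence any two vectors of $D\backslash M$ are each independent of a common third one, and $z$ is constant. Thus $(T-z)D\subseteq M$. The Hilbert space $D/\Ker(T-z)$ then has Hamel dimension less than $\mathfrak c$ and is finite dimensional. On $\Ker(T-z)$ we have $-\sigma=|z|^2\sigma$, so this subspace is isotropic. But the infinite dimensional symplectic space $D$ has no isotropic subspace of finite codimension. This proves the claim.

Enumerate these operators as $T_\iota$, $\iota<\mathfrak c$, and let $X_0$ be the space of finite sequences. By transfinite recursion choose $f_\iota$ in the domain of $T_\iota$ such that $f_\iota$ and $T_\iota f_\iota$ are independent modulo the complex span of $X_0$ and all earlier vectors $f_\kappa$, $T_\kappa f_\kappa$. Let $X$ be the complex span of $X_0$ and all $f_\iota$. Then $f_\iota\in X$ and $T_\iota f_\iota\notin X$ for every $\iota$. By \eqref{Closable}, an isomorphism from $(X,\sigma)$ onto $(X,-\sigma)$ would be the restriction of some $T_\iota$, which is impossible. The statement now follows from Theorem~\ref{Main} and Lemma~\ref{Tools}(iv).
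\end{proof}

\section{Conclusions}

We have shown that the resolvent algebra, even up to Morita equivalence, is a complete invariant of the space from which it is built. For a symplectic space the information is stored at two levels. The lattice of ideals contains the linear constraints of the system and their compatibility relations, and these fix the space up to the sign of its form. The sign and the normalization of the form are encoded in the way the algebra of each single degree of freedom extends its abelian quotient by the compact operators. Non--isomorphic spaces of test functions therefore always lead to different algebras.

For systems with at least two degrees of freedom, Theorem~\ref{Auto} assigns to every dynamics on the resolvent algebra, interacting or not, a unique one--parameter group of affine symplectic maps which describes its action on the ideals. We have not determined the group $\Aut_0\cR(X)$ of automorphisms fixing all ideals, nor the possible actions on the ideals for a single degree of freedom. These are the parts of the problem raised in \cite{BuNu} which remain open.

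\end{document}
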